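# Inversion spectrum of a dilute gas of pyramidal molecules beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a gas of tunneling pyramidal molecules coupled by the anisotropic dipole-dipole interaction, without cutoffs. Translations and rotations are treated as classical stochastic processes. We prove that, in the low density limit, the many-body dipole correlation function converges uniformly in time to that of a family of damped oscillators with explicit rates. This determines the shape, width and shift of the inversion line on both sides of its collapse, with no mean-field approximation, no assumption of independent collisions and no collision diameter. The band is critically damped at 1.8 atm for NH₃ and 0.12 atm for ND₃. At higher pressures the molecules remain localized for a long time, but no chiral order appears.

---

The tunneling of a pyramidal molecule $XY_3$ between its two classical configurations is one of the oldest problems of quantum mechanics [1]. There is still no agreement on how this motion is modified in a gas.

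For an isolated molecule at room temperature only the lowest doublet of the double well is relevant. Its splitting $\Delta E=\hbar\omega_0$ gives the microwave inversion line [2]. When the pressure $P$ is raised, the line broadens and moves to zero frequency. The collapse is reported at 1.7–2 atm for NH₃ [3] and at 0.1–0.12 atm for ND₃ [4].

Anderson and Margenau attributed the shift to dipolar forces [5]. Jona-Lasinio, Presilla and Toninelli [6] obtained the law $\bar\nu=(\Delta E/h)\sqrt{1-P/P_{\rm cr}}$ from a localization transition in a mean-field model, later extended to mixtures [7]. Their formula reproduces the reported frequencies, but the line has no width and $P_{\rm cr}$ varies as the cube of a collision diameter. Moreover, all molecules are placed in the lower level of the doublet, whereas the actual population difference in NH₃ is $\tanh(\Delta E/2k_BT)\simeq0.002$.

A second approach starts from independent collisions [8]. It leads to Ben-Reuven's three-parameter line shape [9], to numerically computed relaxation matrices [10], and to models of collisional decoherence [11–13]. Herbauts and Dunstan [12] fit the collision rate. Bahrami and Bassi [13] estimate it for hard spheres and find $P_{\rm cr}=1.05$ atm. In these works the reduction to one molecule is an approximation. It has been studied rigorously for a single system in an ideal bath [14]. In a pure polar gas, however, every perturber tunnels and interacts with all the others, and the $r^{-3}$ coupling is not integrable. Spin gases with Ising couplings are exactly solvable when tunneling is absent [15].

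Here we prove the reduction for a dipolar gas with tunneling, which to our knowledge has not been done before. We first define the model and state the result. We then estimate the phases accumulated by two molecules and use these estimates to control the many-body dynamics. Finally, we evaluate the spectrum and compare it with experiment.

Consider $N$ molecules at density $\varrho$ in a periodic box. Molecule $i$ has position $x_i$, velocity $v_i$ and dipole $m_i\sigma_i^z$. Since rotation is fast, we retain the component of the permanent dipole $\mu$ along the angular momentum. Thus $|m_i|=\mu u$, with $u=|K|/\sqrt{J(J+1)}$ [2].

The variables $\xi_i=(x_i,v_i,m_i)$ are independent copies of a stationary Markov process. Positions are uniform and $\dot x_i=v_i$. Velocities are Maxwellian and obey a Langevin equation with friction $\gamma>0$ [16]. The vector $m_i$ is independent of the translational motion, and is either constant or a jump process with bounded rates. We require only that its law be invariant under rotations and inversion, with $|m_i|\le\mu$ and mean $\langle|m|\rangle>0$.

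In Gaussian units the Hamiltonian is

$$
H(t)=-\frac{\Delta E}{2}\sum_i\sigma_i^x+\sum_{i<j}D(x_i-x_j;m_i,m_j)\,\sigma_i^z\sigma_j^z,\tag{1}
$$

$$
D(r;m,m')=\frac{m\cdot m'-3(m\cdot\hat r)(m'\cdot\hat r)}{|r|^3},
$$

where the nearest periodic image is used. Almost surely no two molecules meet, so the propagator $U_t$ is well defined.

Since $\Delta E\ll k_BT$, we average over the doublets with the normalized trace, $\operatorname{tr}1=1$. Let $\mathbb E$ denote the average over trajectories and let $M(t)=\sum_i m_i(t)\sigma^z_i$. The absorption coefficient is proportional to $\varrho\,\omega^2S(\omega)$, where $S$ is the Fourier transform of the even extension of

$$
\mathcal C_N(t)=\frac{\mathbb E\operatorname{tr}\,[U_t^\dagger M(t)U_t\cdot M(0)]}{N\langle|m|^2\rangle}.\tag{2}
$$

Let $\bar v$ be the mean relative speed. An encounter at distance $b_0=(\mu^2/\hbar\bar v)^{1/2}$ produces a phase of order one. We define

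$$
\epsilon=\omega_0b_0/\bar v,\qquad \lambda=\varrho\mu^2/\Delta E,
$$

so that $\varrho b_0^3=\lambda\epsilon$. The low density limit is $\epsilon\to0$ with $\lambda$, $\gamma/\omega_0$ and the law of $m(t/\omega_0)/\mu$ held fixed. The collapse occurs at $\lambda$ of order one and therefore survives in this limit.

Our main result is the following. *For every $\lambda>0$,*

$$
\lim_{\epsilon\to0}\ \limsup_{N\to\infty}\ \sup_{t\ge0}\,|\mathcal C_N(t)-\mathcal C(t)|=0,\qquad
\mathcal C(t)=\frac{\mathbb E[m(0)\cdot m(t)\,z(t)]}{\langle|m|^2\rangle}.\tag{3}
$$

*Here $z$ solves, along the trajectory of one molecule,*

$$
\ddot z+\Gamma(v(t),m(t))\,\dot z+\omega_0^2z=0,\qquad z(0)=1,\quad\dot z(0)=0,\tag{4}
$$

*and, with $v'$ an independent Maxwellian velocity,*

$$
\Gamma(v,m)=\frac{\pi^2\varrho\langle|m|\rangle}{\hbar}\;\mathbb E_{v'}\frac{|m\times(v-v')|}{|v-v'|}.\tag{5}
$$

In particular, the spectrum converges at any fixed frequency resolution.

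For the proof we measure time in units of $1/\omega_0$, length in units of $\bar v/\omega_0$, dipoles in units of $\mu$ and energy in units of $\Delta E$. The coupling becomes $\epsilon^2D$, the density becomes $\lambda/\epsilon^2$, and $0\le\Gamma\le\pi^2\lambda$. The letter $c$ denotes positive constants independent of $N$ and $\epsilon$.

We begin with two molecules. Let $X(s)$ be a $C^1$ curve defined for $0\le s\le1$, and let $m(s),m'(s)$ be piecewise constant vectors of modulus at most one. For a measurable set of times $I$ put

$$
\phi_I(x)=2\epsilon^2\int_I D(x+X(s);m(s),m'(s))\,ds,\qquad \psi_I=1-e^{i\phi_I}.
$$

We need three properties, in which $x$ is integrated over $\mathbb R^3$.

*(a) For every curve, $\int|\psi_I|^2dx\le c\,\epsilon^2|I|$, with a universal constant.*

*(b) Let $\tilde\psi$ be constructed from a second curve $\tilde X$, with its own dipoles, on a closed interval $\tilde I$. If $X(s)\notin\tilde X(\tilde I)$ for almost all $s\in I$, then $\int|\psi_I||\tilde\psi|\,dx=o(\epsilon^2)$.*

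*(c) If $I$ is a closed interval on which $w=\dot X$ satisfies $w\cdot e>0$ for a fixed unit vector $e$, then*

$$
\lim_{\epsilon\to0}\epsilon^{-2}\int(1-\cos\phi_I)\,dx=4\pi\int_I|m\times\hat w|\,|m'\times\hat w|\,ds.\tag{6}
$$

To prove (a) we use the Calderón–Zygmund inequality [17]. If a kernel $k$ is smooth away from the origin, homogeneous of degree $-3$ and of zero spherical mean, then the set $\{|k*g|>y\}$ has volume at most $c\|g\|_1/y$. By mollification and Fatou's lemma, the same holds when $g$ is a finite signed measure carried by a compact set of zero volume.

The function $\phi_I$ is a sum of nine such convolutions, with measures of total variation at most $2\epsilon^2|I|$. Therefore

$$
\int|\psi_I|^2dx\le\int_0^2 2y\,\operatorname{vol}\{|\phi_I|>y\}\,dy\le c\,\epsilon^2|I|.
$$

For (b), let $I_\delta\subset I$ be the set of times at which $X(s)$ is within distance $\delta$ of $\tilde X(\tilde I)$. By hypothesis $|I_\delta|\to0$ as $\delta\to0$. We have $|\psi_I|\le|\psi_{I_\delta}|+|\psi_{I\setminus I_\delta}|$. By (a) and the Schwarz inequality, the first term contributes at most $c\epsilon^2|I_\delta|^{1/2}$.

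For the second term, note that every point $-x$ is at distance at least $\delta/2$ from $X(I\setminus I_\delta)$ or from $\tilde X(\tilde I)$. On the region far from one of these sets, the corresponding phase has $L^2$ norm at most $c\epsilon^2\delta^{-3/2}$. The other factor has norm at most $c\epsilon$ by (a). The whole integral is thus at most $c\epsilon^2(|I_\delta|^{1/2}+\epsilon\delta^{-3/2})$, which proves (b).

For (c), parametrize a slab by $x=-X(s)+\epsilon y$, with $s\in I$ and $y\perp e$. The Jacobian is $\epsilon^2w(s)\cdot e$. Since $w\cdot e$ is bounded below and $|w|$ is bounded above,

$$
|X(s')-X(s)+\epsilon y|\ge c\,(|s'-s|+\epsilon|y|).
$$

Hence $|\phi_I|\le c|y|^{-2}$. Setting $s'=s+\epsilon t$, dominated convergence gives $\phi_I\to2\int_{\mathbb R}D(y+wt;m,m')\,dt$ for almost all $(s,y)$. Outside the slab, the same estimate gives $|\phi_I|\le c\epsilon^2|x+X(s_0)|^{-2}$, where $s_0$ is the endpoint of $I$ on that side. This region contributes $O(\epsilon^3)$.

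Let $(b,\vartheta)$ be polar coordinates of the projection of $y$ on the plane normal to $w$. Then $(w\cdot e)\,d^2y=|w|\,b\,db\,d\vartheta$ and, for a suitable origin of $\vartheta$,

$$
2\int_{\mathbb R}D(y+wt;m,m')\,dt=-\frac{4|m\times\hat w||m'\times\hat w|}{|w|\,b^2}\cos2\vartheta .
$$

The integrand in (6) is dominated by $c\min(1,|y|^{-4})$. Equation (6) now follows from $\int_0^\infty[1-\cos(h/b^2)]\,b\,db=\pi|h|/4$ and $\int_0^{2\pi}|\cos2\vartheta|\,d\vartheta=4$.

We apply these properties to the gas during a fixed time $\tau\le1$. For an interval $I\subset[0,\tau]$, let $\phi_{ij}(I)$ be twice the integral over $I$ of the coupling between $i$ and $j$. We omit $I$ when it equals $[0,\tau]$. Denote by $\xi_1(\cdot)$ the whole trajectory of molecule 1, and define

$$
a_I=(N-1)\,\mathbb E[1-\cos\phi_{12}(I)\mid\xi_1(\cdot)],
$$

$$
\beta=(N-1)\,\mathbb E\,\big|\mathbb E[1-e^{i\phi_{12}}\mid\xi_1(\cdot),\xi_2(0)]\big|^2 .
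$$

Limits will always mean $N\to\infty$ followed by $\epsilon\to0$. We write $Y\lesssim\tau^p$ if the upper limit of the supremum of $Y$, over the intervals, times and observables involved, is at most $c\tau^p$ with $c$ independent of $\tau$. We claim that

$$
\mathbb E a_I^2\lesssim\tau^2,\qquad a_{[0,\tau]}\to\int_0^\tau\Gamma(v_1,m_1)\,ds\ \ \text{in }L^2,\qquad\beta\to0.\tag{7}
$$

Indeed, the relative position is $x+X(s)$, where $X(s)=\int_0^s(v_1-v_2)$ and $x$ is uniform and independent of the velocities and dipoles. Take the box centered at $x=0$ and let $R=\max|X|$, which has finite moments of all orders. The periodic phase equals $\phi_I(x)$ when $|x|+R$ is less than half the side of the box. Both phases are bounded by $c\epsilon^2|x|^{-3}$ for $|x|>2R+1$. By dominated convergence, the limit $N\to\infty$ therefore replaces $N-1$ times the average over $x$ with $\lambda\epsilon^{-2}\int dx$, uniformly in $I$. The first claim follows from (a), since $|\psi|^2=2(1-\cos\phi)$.

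The relative velocity is a three-dimensional Ornstein–Uhlenbeck process, so almost surely it never vanishes. We can thus divide $[0,\tau]$ at finitely many rational times into intervals to which (c) applies. Given the past up to a rational time $r$, the variable $X(s)$ has a density for $s>r$, whereas $X([0,r])$ has zero volume. Almost surely, then, (b) applies to each interval and the union of the preceding ones. For disjoint sets, $\psi_{I\cup I'}=\psi_I+\psi_{I'}-\psi_I\psi_{I'}$, so (6) holds on all of $[0,\tau]$.

Property (a) allows us to average this limit over molecule 2. Isotropy replaces $|m_2\times\hat w|$ by $\pi\langle|m|\rangle/4$, which gives (5) and the second claim.

Finally, as $N\to\infty$, $\beta$ tends to $\lambda\epsilon^{-2}\,\mathbb E\int\psi\,\tilde\psi^*dx$. Here $\tilde\psi$ uses an independent continuation of molecule 2 from the same initial data. Conditionally on $\tilde X$, the variable $X(s)$ has a density for $s>0$. Hence (b) applies almost surely, and (a) supplies a dominating bound. This proves (7).

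The last limit says that the present state of the gas does not determine which molecules are going to collide. As in other stochastic models of kinetic theory, this is what suppresses correlated collisions.

We now turn to the many-body dynamics. For random operators let $\|A\|^2=\mathbb E\operatorname{tr}A^\dagger A$. Following Pillet's treatment of Markovian potentials [18], we define on operator-valued functions of $\xi=(\xi_1,\dots,\xi_N)$

$$
(\mathcal P_tA)(\xi)=\mathbb E[U_t^\dagger A(\xi(t))U_t\mid\xi(0)=\xi].
$$

This is a semigroup by the Markov property. It is a contraction by stationarity and Jensen's inequality.

For a two-component function $f=(f^y,f^z)$ of $(v,m)$, put

$$
\mathcal Jf=N^{-1/2}\sum_i\,[f^y(\xi_i)\sigma_i^y+f^z(\xi_i)\sigma_i^z].
$$

The map $\mathcal J$ is an isometry from $L^2$. Define also

$$
\dot\Phi_t=\begin{pmatrix}-\Gamma&1\\-1&0\end{pmatrix}\Phi_t,\quad\Phi_0=1,\qquad
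\mathcal T_tf=\mathbb E[\Phi_t^{\sf T}f(\xi_1(t))\mid\xi_1(0)].
$$

Then $(\Phi_t)_{zz}=z(t)$ and $\Phi_t$ is a contraction. Consequently $\mathcal T_t$ is a contraction semigroup in both $L^2$ and $L^\infty$. The central estimate is

$$
\|\mathcal P_\tau\mathcal Jf-\mathcal J\mathcal T_\tau f\|\lesssim\tau^{3/2}\qquad\text{for }|f|\le1.\tag{8}
$$

To prove it, consider $A=N^{-1/2}\sum_i(F_i^y\sigma_i^y+F_i^z\sigma_i^z)$, where the $F_i$ are arbitrary random vectors with $|F_i|\le1$. Let $W_I$ be the propagator of the interaction alone during $I$. It commutes with $\sigma_i^z$, and

$$
W_I^\dagger\sigma_i^yW_I=\sigma_i^yQ_i,\qquad Q_i=\prod_{j\ne i}\big[\cos\phi_{ij}(I)-i\sigma_i^z\sigma_j^z\sin\phi_{ij}(I)\big].\tag{9}
$$

Expand (9) in Pauli strings, that is, products of Pauli matrices on distinct molecules. These are orthonormal for the trace. Every string in (9) has $\sigma^x$ or $\sigma^y$ at $i$ and nowhere else, so different values of $i$ give orthogonal contributions.

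Let $\mathcal N$ multiply each string by the number of its factors. The tunneling generator $\mathcal L=-\frac i2[\sum_k\sigma_k^x,\,\cdot\,]$ acts on one factor at a time, by $\sigma^y\mapsto\sigma^z$, $\sigma^z\mapsto-\sigma^y$ and $\sigma^x\mapsto0$. It leaves invariant the span of the strings with a given support, so $\|\mathcal LB\|\le\|\mathcal NB\|$ for every $B$.

Put $B_I=W_I^\dagger AW_I-A$ and $\alpha_i=\sum_{j\neq i}[1-\cos\phi_{ij}(I)]$. In $\sigma^y_i(Q_i-1)$, the squared coefficient of $\sigma_i^y$ is $(1-\prod_j\cos\phi_{ij})^2\le2\alpha_i$. The squared moduli of the other coefficients are the probabilities of the outcomes of independent trials with success probabilities $\sin^2\phi_{ij}$. An outcome with $n\ge1$ successes corresponds to a string with $1+n$ factors. Since $(1+n)^2\le4n^2$ and $\sum_j\sin^2\phi_{ij}\le2\alpha_i$,

$$
\|\mathcal NB_I\|^2\le\mathbb E(10\alpha_1+16\alpha_1^2)\le\mathbb E(42a_I+16a_I^2)\lesssim\tau .\tag{10}
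$$

In the second step we used that, given $\xi_1(\cdot)$, the terms of $\alpha_1$ are independent and lie in $[0,2]$. Thus $\|B_I\|$ and $\|\mathcal LB_I\|$ are both $\lesssim\tau^{1/2}$.

For $t\le\tau$, Duhamel's formula reads

$$
U_t^\dagger AU_t=A+B_{[0,t]}+\int_0^tU_s^\dagger\big(\mathcal LA+\mathcal LB_{[s,t]}\big)U_s\,ds.\tag{11}
$$

It first gives $\|U_t^\dagger AU_t-A\|\lesssim\tau^{1/2}$. The operator $\mathcal LA$ has the same form as $A$ and obeys the same bound. Inserting this in (11), we obtain

$$
\|U_\tau^\dagger AU_\tau-W^\dagger AW-\tau\mathcal LA\|\lesssim\tau^{3/2}.\tag{12}
$$

Now choose $F_i=f(\xi_i(\tau))$ and take the expectation conditional on $\xi(0)$. We show that $Q_i$ can then be replaced by the number $q_i=\mathbb E[\prod_j\cos\phi_{ij}\mid\xi_i(\cdot)]$. By orthogonality in $i$ and Jensen's inequality, the squared error of this replacement is at most

$$
\big\|\,\mathbb E[Q_1\mid\xi(0),\xi_1(\cdot)]-q_1\big\|^2 .
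$$

Let $g_j=\mathbb E[e^{i\phi_{1j}}\mid\xi_1(\cdot),\xi_j(0)]$. The conditional expectation of $Q_1$ is $\prod_j(\operatorname{Re}g_j-i\sigma_1^z\sigma_j^z\operatorname{Im}g_j)$. Given $\xi_1(\cdot)$, the $g_j$ are independent and identically distributed. Denoting this conditional average by a bar, the last squared norm equals

$$
\mathbb E\Big[\big(\overline{|g|^2}\big)^{N-1}-\big(\overline{\operatorname{Re}g}\big)^{2(N-1)}\Big]
\le(N-1)\,\mathbb E\Big[\overline{|g|^2}-\big(\overline{\operatorname{Re}g}\big)^2\Big]\le\beta,
$$

which tends to zero. Moreover, by (7),

$$
q_1=\Big(1-\frac{a_{[0,\tau]}}{N-1}\Big)^{N-1}\to\ \exp\Big(-\int_0^\tau\Gamma\,ds\Big)\quad\text{in }L^2 .
$$

Up to an error $\lesssim\tau^{3/2}$, $\mathcal P_\tau\mathcal Jf$ is therefore the one-body operator with coefficients

$$
\mathbb E\big[(q_iF_i^y-\tau F_i^z,\ F_i^z+\tau F_i^y)\mid\xi_i(0)\big].
$$

In the limit, the vector inside the expectation is $\Phi_\tau^{\sf T}F_i+O(\tau^2)$. This proves (8).

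We iterate by means of the identity

$$
\mathcal P_\tau^k\mathcal J-\mathcal J\mathcal T_\tau^k=\sum_{j=0}^{k-1}\mathcal P_\tau^{k-1-j}(\mathcal P_\tau\mathcal J-\mathcal J\mathcal T_\tau)\mathcal T_\tau^j .
$$

Each error is propagated by a contraction, so no estimate of the correlations built up at later times is needed. A final incomplete step costs $\lesssim\tau^{1/2}$ by (11). For any fixed $t_*$ we obtain

$$
\sup_{t\le t_*}\|\mathcal P_t\mathcal Jf-\mathcal J\mathcal T_tf\|\lesssim(1+t_*)\,\tau^{1/2}.\tag{13}
$$

Since $\tau$ is arbitrary, the left side tends to zero. Take $f=(0,m^a)$, form the scalar product with $\mathcal Jf$, and sum over the Cartesian index $a$. This gives (3) on bounded time intervals.

For $t\ge t_*$ we use $\|\mathcal P_t\mathcal Jf\|\le\|\mathcal P_{t_*}\mathcal Jf\|$, so it suffices to show that $\mathcal T_tf\to0$ in $L^2$. The norms of the $2\times2$ propagators over successive unit intervals form a stationary sequence in $[0,1]$. Such a norm is less than one if $m\neq0$ on a subinterval, because a solution of constant length would there have its first component, and hence also its second, equal to zero. By Poincaré recurrence, almost surely a value below $1-1/j$ occurs infinitely often if it occurs once, for every integer $j$. Thus $\Phi_t\to0$ unless $m\equiv0$, in which case $f=0$. Dominated convergence completes the proof of (3).

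We now evaluate the spectrum, taking $m$ constant and restoring physical units. Let $\langle\cdot\rangle_*$ denote the average weighted by the line intensity $|m|^2$. For $\gamma\to0$ the coefficient in (4) becomes constant, and

$$
S(\omega)=\left\langle\frac{2\omega_0^2\,\Gamma}{(\omega^2-\omega_0^2)^2+\Gamma^2\omega^2}\right\rangle_{\!*}.\tag{14}
$$

Each component has Ben-Reuven's form [9], with width and coupling both equal to $\Gamma/2$ and with zero shift parameter. It oscillates at $\sqrt{\omega_0^2-\Gamma^2/4}$ and becomes overdamped when $\Gamma>2\omega_0$. The velocity average of (5) is

$$
\Gamma(u)=\frac{\pi^3}{4}\,\frac{\varrho\mu^2}{\hbar}\,\langle u\rangle\,u.\tag{15}
$$

This is the value that the phase-shift formula of impact theory [8] assigns to the coupling (1). Equation (3) establishes it for the interacting gas, including pressures at which the width exceeds the splitting.

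Different components are overdamped at different pressures, so the collapse of the band is a crossover. To locate it, note that for every $\gamma$

$$
\mathcal C(t)=1-\tfrac12\omega_0^2t^2+\tfrac16\omega_0^2\langle\Gamma\rangle_*\,t^3+O(t^4).
$$

We define $\bar\nu$ as the frequency of the single damped oscillator with this expansion. Using $\varrho=P/k_BT$,

$$
\bar\nu=\frac{\Delta E}{h}\sqrt{1-\frac{P^2}{P_{\rm cr}^2}},\qquad
P_{\rm cr}=\frac{8\,\Delta E\,k_BT}{\pi^3\kappa\,\mu^2},\qquad
\kappa=\frac{\langle u\rangle\langle u^3\rangle}{\langle u^2\rangle}.\tag{16}
$$

The dependence on $P$ is that of decoherence models [13], but $P_{\rm cr}$ now contains no cross section or molecular size.

For a classical oblate top, set $\cos^2\theta=I_\perp/I_\parallel$, the ratio of the moments of inertia. Integrating the Boltzmann weight over $J$ gives a density proportional to $(1-u^2\sin^2\theta)^{-3/2}$ on $[0,1]$. Its moments are

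$$
\langle u\rangle=\frac1{1+\cos\theta},\qquad\langle u^2\rangle=\frac{1-\theta\cot\theta}{\sin^2\theta},\qquad\langle u^3\rangle=\frac1{(1+\cos\theta)^2}.
$$

The ratios $I_\perp/I_\parallel\simeq0.63$ for NH₃ and $0.61$ for ND₃ both give $\kappa\simeq0.44$.

For the comparison with experiment we use the same constants as Ref. [6]: $T=300$ K, $\mu=1.47$ D, and $\Delta E=0.81$ cm⁻¹ or $0.053$ cm⁻¹. The low pressure half width in ordinary frequency is $\Gamma(u)/4\pi$.

| | Eqs. (15), (16) | Mean field [6] | Experiment |
|---|---|---|---|
| $P_{\rm cr}$, NH₃ (atm) | 1.8 | 1.695 | 1.7–2 [3] |
| $P_{\rm cr}$, ND₃ (atm) | 0.12 | 0.111 | 0.1–0.12 [4] |
| Half width, NH₃ (MHz/Torr) | $23\,u$ | 0 | about $26\,u$ [19] |

The same rate thus accounts for the pressure scale of the collapse and for the size and rotational dependence of the widths.

The frequencies reported in [3] are fit parameters of a Van Vleck–Weisskopf profile [20], and they lie below (16) at intermediate pressures. At low pressure the difference between the two definitions can be calculated. Put $\omega_0=1$ and $p=P/P_{\rm cr}$, and let $\hat z$ be the Laplace transform of the oscillator with damping $2p$. The fitted profile is the transform of a multiple of $e^{-b|t|}\cos\Omega t$. An unweighted least-squares fit therefore maximizes

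$$
\frac{[\operatorname{Re}\hat z(b+i\Omega)]^2}{b^{-1}+b/(b^2+\Omega^2)}\simeq\frac b4\left[\frac{b+p-py}{(b+p)^2+y^2}\right]^2,\qquad y=\Omega-\sqrt{1-p^2},\quad p\ll1 .
$$

To leading order the maximum is at $b=p$ and $y=-p^2$, so $\Omega^2\simeq1-3p^2$. This is the law (16) with $P_{\rm cr}$ replaced by $P_{\rm cr}/\sqrt3\simeq1.0$ atm. The same law with 1.05 atm was found in [13] to match the low pressure data for NH₃.

Near the collapse the fitted frequency depends on the fitting procedure and need not vanish at $P_{\rm cr}$. We have not refitted the spectra, and we do not claim a better fit of those frequencies than Ref. [6]. The two theories can be distinguished by varying the temperature, since (16) gives $P_{\rm cr}\propto T$ while the mean-field model gives $P_{\rm cr}\propto T^2$.

Equation (3) is an asymptotic statement about the model (1), and we have not obtained a rate of convergence. At room temperature $\epsilon\simeq0.02$ for ND₃ but $\epsilon\simeq0.3$ for NH₃, so appreciable corrections are possible in the latter case. The point-dipole form is reasonable because $b_0\simeq15$ Å is well above the collision diameter $d=4.32$ Å. Changing the coupling for $r<d$ changes the mean two-body rate by at most $2\pi d^2\varrho\bar v$, which is 15% of $\langle\Gamma\rangle_*$ for NH₃.

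The model also omits the reaction of the dipolar forces on the rotation. Independent reorientation is covered by (3). If $m$ is redrawn from equilibrium at a rate $r$, inversion symmetry shows that $\mathcal C$ is multiplied by $e^{-rt}$. This broadens the line without changing the frequencies of its components. We do not calculate $r$, which limits the narrowing of (14) at high pressure.

We conclude with the implications for chirality. Reversing the trajectory $m_j\to-m_j$ of a single molecule and conjugating by $\sigma_j^x$ leaves (1) and the law of the trajectories unchanged, but reverses $\sigma_j^z$. All averaged correlations between $\sigma_i^z$ and $\sigma_j^z$ with $i\ne j$ therefore vanish.

The same argument applies to the Gibbs state of (1) at any temperature and density, when a spherical hard core is added and positions and orientations are integrated over. The chirality $\chi=N^{-1}\sum_i\sigma_i^z$ then satisfies $\langle\chi^2\rangle=1/N$ exactly. The dipolar coupling (1) thus does not produce the long-range order underlying the superselection rule suggested in [6]. The attraction obtained by averaging over orientations is even in the coupling, and $(\sigma_i^z\sigma_j^z)^2=1$.

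Localization survives as a dynamical effect of the kind proposed in [11]. Apply (13) to $f=(0,1)$ and use the vanishing of the cross correlations. In the limit, a molecule prepared in one well is found there at time $t$ with probability $[1+\mathbb E z(t)]/2$. For a component of (14) with $\Gamma\gg\omega_0$, this memory lasts for a time $\Gamma/\omega_0^2$, which by (15) grows linearly with the pressure.

---

[1] F. Hund, Z. Phys. **43**, 805 (1927).

[2] C. H. Townes and A. L. Schawlow, *Microwave Spectroscopy* (McGraw-Hill, New York, 1955).

[3] B. Bleaney and J. H. N. Loubser, Nature **161**, 522 (1948); Proc. Phys. Soc. A **63**, 483 (1950).

[4] G. Birnbaum and A. A. Maryott, Phys. Rev. **92**, 270 (1953).

[5] P. W. Anderson, Phys. Rev. **75**, 1450 (1949); H. Margenau, Phys. Rev. **76**, 1423 (1949).

[6] G. Jona-Lasinio, C. Presilla, and C. Toninelli, Phys. Rev. Lett. **88**, 123001 (2002).

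[7] C. Presilla and G. Jona-Lasinio, arXiv:1501.02099.

[8] H. M. Foley, Phys. Rev. **69**, 616 (1946); P. W. Anderson, Phys. Rev. **76**, 647 (1949); U. Fano, Phys. Rev. **131**, 259 (1963).

[9] A. Ben-Reuven, Phys. Rev. Lett. **14**, 349 (1965); Phys. Rev. **145**, 7 (1966).

[10] Q. Ma and C. Boulet, J. Chem. Phys. **144**, 224303 (2016).

[11] R. A. Harris and L. Stodolsky, J. Chem. Phys. **74**, 2145 (1981); J. Trost and K. Hornberger, Phys. Rev. Lett. **103**, 023202 (2009); P. J. Coles, V. Gheorghiu, and R. B. Griffiths, arXiv:1205.6188.

[12] I. M. Herbauts and D. J. Dunstan, arXiv:0704.1921.

[13] M. Bahrami and A. Bassi, arXiv:1110.3285.

[14] W. von Waldenfels, in *Probability and Information Theory II*, Lecture Notes in Mathematics 296 (Springer, Berlin, 1973); R. Dümcke, Commun. Math. Phys. **97**, 331 (1985).

[15] J. Calsamiglia, L. Hartmann, W. Dür, and H.-J. Briegel, arXiv:quant-ph/0502017.

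[16] L. Galatry, Phys. Rev. **122**, 1218 (1961).

[17] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), Chap. II.

[18] C.-A. Pillet, Commun. Math. Phys. **102**, 237 (1985).

[19] R. L. Poynter and R. K. Kakar, Astrophys. J. Suppl. **29**, 87 (1975).

[20] J. H. Van Vleck and V. F. Weisskopf, Rev. Mod. Phys. **17**, 227 (1945).
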